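\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DGcat}{\mathbf{DGcat}}
\newcommand{\Ltensor}{\otimes^{L}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\begin{document}

\title{DG quotients via underived induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld characterized the DG quotient, which lifts Verdier's quotient to
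DG categories, by a 2-categorical universal property. We give a short proof
of his theorem over an arbitrary commutative ring. Both the universal
property and the comparison with Verdier's quotient come from the filtration
of an induced module by word length.
\end{abstract}

\maketitle

\noindent{\bf Conventions.}
Everything is linear over a commutative ring $k$, and $\otimes$ means
$\otimes_k$. DG categories other than categories of modules are small. The
complex of morphisms from $X$ to $Y$ in $\cA$ is denoted by $\cA(X,Y)$.
``Module'' means ``DG module''. ``Flat'' means ``homotopically flat over
$k$'': a complex is flat if tensoring with it preserves acyclicity, and a DG
category is flat if all its Hom complexes are.

\section{Introduction}

\subsection{}
Let $\cB$ be a full DG subcategory of a DG category $\cA$. The associated
triangulated categories have a Verdier quotient $\cA^{\tr}/\cB^{\tr}$, and
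Keller \cite{K2} showed that it again comes from a DG category. Drinfeld
characterized this DG category inside the 2-category $\DGcat$, whose
categories of 1-morphisms $T(\cA,\cK)$ consist of quasi-functors (the
definitions are in \S\ref{recall}). Our aim is to simplify the proof of his
result, Theorem 1.6.2 of \cite{D}.

\subsection{Main Theorem}\label{univ}
{\it For a DG category $\cC$ and $\xi\in T(\cA,\cC)$, each of the following
conditions implies the other.

{\rm (i)} $\Ho(\xi):\Ho(\cA)\to\Ho(\cC)$ is essentially surjective, and
$\xi^{\tr}$ induces an equivalence $\cA^{\tr}/\cB^{\tr}\to\cC^{\tr}$.

{\rm (ii)} For each DG category $\cK$, composition with $\xi$ is an
equivalence from $T(\cC,\cK)$ to the full subcategory of $T(\cA,\cK)$ formed
by the quasi-functors whose restriction to $\cB$ is zero.

Pairs $(\cC,\xi)$ with these properties exist. Given two of them, there are
$\Theta\in T(\cC_1,\cC_2)$ and an isomorphism $\Theta\xi_1\simeq\xi_2$.
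These data are unique up to unique isomorphism, and $\Theta$ is invertible in
$\DGcat$.}

\subsection{The idea}\label{idea}
One may assume that $\cA$ is flat. Let $\cQ=\cA/\cB$ be Drinfeld's DG
category, in which every $U\in\cB$ has been given a freely adjoined
contraction $\eps_U$. Suppose that an $\cA$-module $M$ is acyclic on $\cB$.
Counting the letters $\eps$ in a word shows that the map from $M$ to the
induced $\cQ$-module is a quasi-isomorphism (Lemma \ref{key}).

The point is that induction is not derived here and $M$ is not resolved. So
the lemma applies to acyclic modules, which shows that induction needs no
deriving. It also ignores any further structure on $M$, such as an action of
$\cK$. Thus plain induction is the inverse of the functor in (ii). The same
lemma, applied to one module for each object of $\cA^{\tr}$, gives (i) for
$\cQ$. This also reproves the other principal result of \cite{D},
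Theorem 3.4, under its original hypotheses. An arbitrary pair $(\cC,\xi)$ is
then compared with $\cQ$ by means of the universal property of $\cQ$.

\subsection{Earlier work}

\subsubsection{}
In \cite{D} the implication (i)$\Rightarrow$(ii) has four ingredients:
a criterion for a DG functor to be a quotient (Proposition 1.4, which rests
on the cofinality Lemma 9.2); stability of quotients under tensoring with
$\cK$ (Proposition 1.6.3); the passage from a quotient to derived categories
of modules (Propositions 4.6 and 4.7, Lemma 6.2.2); and the replacement of a
quasi-functor by a DG functor (Appendix V). Existence is proved separately,
and for $\cA/\cB$ it requires a lemma on inductive systems that commute only
up to homotopy (Lemma 8.4). None of these statements is used below. Nor do
we use Neeman's localization theorem \cite{N}, on which Keller's approach
\cite{K2} is based.

Tabuada \cite[Appendix A]{T1} deduced the universal property of $\cA/\cB$ in
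the homotopy category of DG categories from his Quillen model structure, and
refined it in \cite{T2}. For $A_\infty$-categories, universal properties were
proved by Lyubashenko--Manzyuk \cite{LM} and Oh--Tanaka \cite{OT}. These
results are counterparts of (ii). In our treatment (ii) for $\cA/\cB$ takes
the few lines of \ref{key}--\ref{cor}, with no model structure and no
$A_\infty$-functors.

\subsubsection{}
The individual tools below are known. The filtration argument of Lemma
\ref{key} occurs in an example in \cite[3.7.5]{D}, and the lemma itself is
the DG form of Lemma 3.13 of Ganatra--Pardon--Shende \cite{GPS}.

The closest predecessor of Proposition \ref{bimod} that we know is Theorem
5.1.3 of Chen--Chen \cite{CC}, which treats $\cK=k$ under a projectivity
hypothesis. They use derived induction and show that the cone of the unit is
both induced from $\cB$ and orthogonal to $\cB$. They obtain the comparison
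with Verdier's quotient up to direct summands. Our passage from the unit to
the counit is the same as in \cite{CC} and \cite[10.3]{D}.

The module $L$ of \S\ref{proofverdier} is the one used in Keller's
construction of the quotient. Its approximation by finite submodules appears
in \cite[9.1]{D} and is in the spirit of \cite{N}. What we contribute is the
observation that Lemma \ref{key} carries the whole theorem, as described in
\ref{idea}.

\subsection{Structure of the article}
Definitions are collected in \S\ref{recall}. In \S\ref{constr} we prove the
lemma and (ii) for $\cA/\cB$. Property (i) for $\cA/\cB$ is proved in
\S\ref{proofverdier}, and Theorem \ref{univ} in \S\ref{proofuniv}. The two
appendices contain proofs of standard facts which do not involve quotients.

\section{Modules and quasi-functors: recollections}\label{recall}

\subsection{}\label{modules}
Left and right $\cA$-modules are DG functors from $\cA$ and from the dual DG
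category $\cA^\circ$, respectively, to complexes. We write $D(\cA)$ for the
derived category of right modules, $h_X$ for the representable module
$\cA(-,X)$, and $\Ho(\cA)$ for the category with morphisms $H^0\cA(X,Y)$. The
assignment $X\mapsto h_X$ embeds $\Ho(\cA)$ fully into $D(\cA)$. A general
reference is \cite{K1}.

A right module $P$ is {\it semi-free} if it has an exhaustive filtration
$0=P_0\subset P_1\subset\cdots$ whose quotients are direct sums of modules
$h_X[n]$. Lifting the generators of the quotients gives a basis of $P$. We
say that a module is {\it finite} if it is semi-free with a finite basis. If
$P$ is finite, the functor $\Hom_\cA(P,-)$ to complexes preserves
quasi-isomorphisms and filtered direct limits, because this is so for $h_X$.

Every module has a semi-free resolution (see \ref{resol}). Every semi-free
module is a directed union of finite submodules. Indeed, the differential of
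a basis element involves finitely many basis elements, all of lower level.
So each finite part of the basis lies in a finite part which spans a
submodule.

\subsection{}
The triangulated category $\cA^{\tr}$ of Bondal--Kapranov \cite{BK} is the
homotopy category of finite right modules. It is a full subcategory of
$D(\cA)$, and it is generated by the $h_X$ under shifts and cones. For a full
DG subcategory $\cB\subset\cA$, the functor $-\otimes_\cB\cA$ identifies
$\cB^{\tr}$ with a triangulated subcategory of $\cA^{\tr}$. The triangulated
category $\cA^{\tr}/\cB^{\tr}$ is obtained from $\cA^{\tr}$ by inverting the
class $S$ of morphisms whose cone is isomorphic to an object of $\cB^{\tr}$
\cite{V}.

\subsection{The 2-category $\DGcat$}\label{dgcat}
Let $\cA$ and $\cK$ be flat. An object $\Phi$ of $D(\cA^\circ\otimes\cK)$ is
a bimodule, with $\cA$ acting on the left and $\cK$ on the right. In other
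words, it is a DG functor $X\mapsto\Phi(X)$ from $\cA$ to right
$\cK$-modules. It is a {\it quasi-functor} if each $\Phi(X)$ is isomorphic in
$D(\cK)$ to a representable module. The quasi-functors form a full graded
subcategory $T(\cA,\cK)$ of $D(\cA^\circ\otimes\cK)$.

Composition is $\Psi\Phi:=\Phi\Ltensor_\cK\Psi$; it can be computed by
replacing $\Psi$ with a semi-free bimodule. The functor $-\Ltensor_\cA\Phi$
induces functors $\Phi^{\tr}:\cA^{\tr}\to\cK^{\tr}$ and
$\Ho(\Phi):\Ho(\cA)\to\Ho(\cK)$, compatibly with composition. A DG functor
$F$ is regarded as the quasi-functor $X\mapsto h_{F(X)}$. Since
$h_{F(X)}\Ltensor_\cK\Psi=\Psi(F(X))$, the functor $\Psi\mapsto\Psi F$ is
restriction of bimodules along $F$.

By definition, an arbitrary DG category $\cA$ is represented in $\DGcat$ by a
flat resolution. This is a flat DG category $\tilde\cA$ with a
quasi-equivalence $\tilde\cA\to\cA$, i.e., a DG functor which induces
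quasi-isomorphisms of Hom complexes and is essentially surjective on $\Ho$.
Different resolutions give canonically equivalent objects of $\DGcat$. One
can choose a resolution which is the identity on objects (see \ref{resol}).

\section{Induction from $\cA$ to $\cA/\cB$}\label{constr}

\subsection{Drinfeld's construction}
Following \cite[3.1]{D}, adjoin freely to $\cA$ an endomorphism $\eps_U$ of
degree $-1$ of each $U\in\cB$, and put $d\eps_U=\id_U$. The result is a DG
category $\cQ=\cA/\cB$ with the same objects as $\cA$, together with a DG
functor $\pi:\cA\to\cQ$. As a graded $k$-module, $\cQ(X,Y)$ is the direct sum
of $\cA(X,Y)$ and the modules of words
\begin{equation}\label{words}
\cA(U_n,Y)\otimes k\eps_{U_n}\otimes\cA(U_{n-1},U_n)\otimes\cdots\otimes
k\eps_{U_1}\otimes\cA(X,U_1),
\end{equation}
where $n\ge1$ and $U_1,\dots,U_n\in\cB$. We will use the following two
conditions, both of which hold if $\cA$ is flat:
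\begin{gather}
\cA(X,U)\ \text{is flat whenever}\ X\in\cA,\ U\in\cB;\label{FR}\\
\cA(U,X)\ \text{is flat whenever}\ X\in\cA,\ U\in\cB.\label{FL}
\end{gather}

Let $\Res$ be restriction of modules along $\pi$. Its left adjoint $\Ind$ is
$-\otimes_\cA\cQ$ on right modules and $\cQ\otimes_\cA-$ on left modules.
These are ordinary tensor products. Denote the unit and the counit by
\[
\eta_M:M\to\Res\Ind M,\qquad \mu_N:\Ind\Res N\to N .
\]
We say that $M$ is {\it acyclic on $\cB$} if $M(U)$ is acyclic for all
$U\in\cB$.

\subsection{Lemma}\label{key}
{\it Let $M$ be a right (resp.\ left) $\cA$-module which is acyclic on $\cB$.
If \eqref{FR} (resp.\ \eqref{FL}) holds, then $\eta_M$ is a
quasi-isomorphism.}

\begin{proof}
By symmetry we may take $M$ to be a right module. We have
$M\otimes_\cA\cA(U,-)=M(U)$. So by \eqref{words} the graded $k$-module
$(\Ind M)(X)=M\otimes_\cA\cQ(X,-)$ is the direct sum of $M(X)$, embedded by
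$\eta_M$, and the modules
\begin{equation}\label{pieces}
M(U_n)\otimes k\eps_{U_n}\otimes\cA(U_{n-1},U_n)\otimes\cdots\otimes
k\eps_{U_1}\otimes\cA(X,U_1),\qquad n\ge1 .
\end{equation}
The words with at most $n$ letters $\eps$ span a subcomplex. These
subcomplexes form an exhaustive increasing filtration starting with $M(X)$.
Its $n$-th quotient is the direct sum of the tensor product complexes
\eqref{pieces}, where now $d\eps=0$. In each of these the first factor is
acyclic and the others are flat. Hence $(\Ind M)(X)/M(X)$ is acyclic.
\end{proof}

\subsection{Proposition}\label{bimod}
{\it Assume \eqref{FL}. For any DG category $\cK$, restriction is an
equivalence from $D(\cQ^\circ\otimes\cK)$ to the full subcategory of
$D(\cA^\circ\otimes\cK)$ formed by the bimodules acyclic on $\cB$. A
quasi-inverse is $\cQ\otimes_\cA-$.}

\begin{proof}
By functoriality $\Ind$, $\Res$, $\eta$ and $\mu$ are defined for bimodules.
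Lemma \ref{key}, applied at each object of $\cK$, shows that $\eta_M$ is a
quasi-isomorphism for every bimodule $M$ acyclic on $\cB$. In particular, the
DG functor $\Ind$ takes acyclic bimodules to acyclic ones. So does $\Res$.
Therefore both functors, along with $\eta$ and $\mu$, descend to the derived
categories.

For any $N\in D(\cQ^\circ\otimes\cK)$ the bimodule $\Res N$ is acyclic on
$\cB$, because $\eps_U$ contracts $N(U)$. So $\eta_{\Res N}$ is a
quasi-isomorphism. Since $\Res(\mu_N)\circ\eta_{\Res N}=\id$, so is $\mu_N$.
\end{proof}

\subsection{Corollary}\label{cor}
{\it If $\cA$ is flat, then $\cQ$ is flat and $(\cQ,\pi)$ satisfies
{\rm\ref{univ}(ii)}.}

\begin{proof}
The filtration of $\cQ(X,Y)$ by the number of letters $\eps$ splits as a
filtration of graded $k$-modules and has flat quotients. So $\cQ$ is flat.
In \ref{univ}(ii) we may assume that $\cK$ is flat. As $\pi$ is the identity
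on objects, $N\in D(\cQ^\circ\otimes\cK)$ is a quasi-functor if and only if
$\Res N$ is. An object of $T(\cA,\cK)$ restricts to zero in $T(\cB,\cK)$ if
and only if it is acyclic on $\cB$. Now apply Proposition \ref{bimod}.
\end{proof}

Property \ref{univ}(i) for $(\cQ,\pi)$ follows from the next statement, which
is Theorem 3.4 of \cite{D}.

\subsection{Theorem}\label{verdier}
{\it Under either of the conditions \eqref{FR} and \eqref{FL}, the functor
$\pi^{\tr}$ induces an equivalence $\cA^{\tr}/\cB^{\tr}\to\cQ^{\tr}$.}

\section{Proof of Theorem \ref{verdier}}\label{proofverdier}

\subsection{}
Passing to dual categories exchanges the two conditions and commutes with
forming $\cA^{\tr}$ and $\cA/\cB$. So we assume \eqref{FR}. Put
$\cV:=\cA^{\tr}/\cB^{\tr}$. The functor $\pi^{\tr}$ is $\Ind$. It kills $h_U$
for $U\in\cB$, so it induces a triangulated functor $\cV\to\cQ^{\tr}$. We
will show that the latter is fully faithful. Its essential image is then a
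triangulated subcategory containing the representable modules, hence all of
$\cQ^{\tr}$.

\subsection{}
Fix a finite $\cA$-module $Y$. Choose a semi-free resolution $P\to Y|_\cB$ of
its restriction to $\cB$, and put
\[
L:=\Cone(P\otimes_\cB\cA\to Y).
\]
Since $\cB$ is full, $(P\otimes_\cB\cA)|_\cB=P$. So $L$ is acyclic on $\cB$.

Write $P$ as a directed union of finite submodules $W$, including $W=0$ (see
\ref{modules}). Then $L$ is the direct limit of the finite modules
$Y_W:=\Cone(W\otimes_\cB\cA\to Y)$, and each inclusion $Y\to Y_W$ belongs to
$S$. For a finite $\cA$-module $X$ consider the maps
\begin{multline*}
\varinjlim_W\Hom_{\cA^{\tr}}(X,Y_W)\xrightarrow{\ \alpha_X\ }
\varinjlim_W\Hom_{\cV}(X,Y_W)\\
\xrightarrow{\ \beta_X\ }\varinjlim_W\Hom_{\cQ^{\tr}}(\Ind X,\Ind Y_W).
\end{multline*}
In the second and third limits all transition maps are bijective. So
$\beta_X$ is the map
\[
\Hom_\cV(X,Y)\to\Hom_{\cQ^{\tr}}(\Ind X,\Ind Y)
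\]
whose bijectivity we have to prove. It suffices to check that
$\beta_X\alpha_X$ is bijective and $\alpha_X$ is surjective.

\subsection{The map $\beta_X\alpha_X$ is bijective}
By adjunction,
\[
\Hom_\cQ(\Ind X,\Ind Y_W)=\Hom_\cA(X,\Res\Ind Y_W).
\]
The functors $H^0\Hom_\cA(X,-)$ and $\Res\Ind$ commute with filtered direct
limits. Hence $\beta_X\alpha_X$ is the map
\[
H^0\Hom_\cA(X,L)\to H^0\Hom_\cA(X,\Res\Ind L)
\]
induced by $\eta_L$. It is bijective by Lemma \ref{key}.

\subsection{The map $\alpha_X$ is surjective}
The maps $\alpha_X$ form a morphism
\[
H^0\Hom_\cA(-,L)\to\Hom_\cV(-,Y)
\]
of functors on $\cA^{\tr}$. Both functors take the morphisms of $S$ to
bijections. For the first one this holds because it is cohomological and
vanishes on $\cB^{\tr}$, as $L$ is acyclic on $\cB$. So the images of the
maps $\alpha_X$ are stable under precomposition with morphisms of $\cA^{\tr}$
and with inverses of morphisms of $S$. They are therefore stable under
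precomposition with all morphisms of $\cV$. The image of $\alpha_Y$ contains
$\id_Y$, so every $\alpha_X$ is surjective. \qed

\section{Proof of Theorem \ref{univ}}\label{proofuniv}

\subsection{Existence}
Replace $\cA$ by a flat resolution with the same objects, and $\cB$ by the
corresponding full subcategory, which is a flat resolution of $\cB$. By
\ref{dgcat} this does not change the statement, and we may likewise assume
that the other DG categories in it are flat. By \ref{cor} and \ref{verdier},
the pair $(\cQ,\pi)$ satisfies both (i) and (ii).

\subsection{Uniqueness}\label{unique}
Let $(\cC_1,\xi_1)$ and $(\cC_2,\xi_2)$ satisfy (ii). Each $\xi_j$ is the
image of $\id_{\cC_j}$ under the functor in (ii), so it is zero on $\cB$.
Hence there are quasi-functors $\Theta$, $\Theta'$ and isomorphisms
$\Theta\xi_1\simeq\xi_2$, $\Theta'\xi_2\simeq\xi_1$. By full faithfulness in
(ii), these data are unique up to unique isomorphism. For the same reason
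$\Theta'\Theta\xi_1\simeq\xi_1$ gives $\Theta'\Theta\simeq\id$, and
$\Theta\Theta'\xi_2\simeq\xi_2$ gives $\Theta\Theta'\simeq\id$.

\subsection{Equivalence of (i) and (ii)}
Both properties survive composition of $\xi$ with an invertible
quasi-functor. So it is enough to show that if $(\cC,\xi)$ has one of them,
then $\xi\simeq\Theta\pi$ for an invertible $\Theta\in T(\cQ,\cC)$. For (ii)
this was done in \ref{unique}.

Suppose that (i) holds. Then $\xi(U)\simeq\xi^{\tr}(h_U)\simeq0$ for
$U\in\cB$, so $\xi\simeq\Theta\pi$ for some $\Theta$ by \ref{cor}. The
functor $\Ho(\Theta)$ is essentially surjective because $\Ho(\xi)$ is. In the
sequence
\[
\cA^{\tr}/\cB^{\tr}\longrightarrow\cQ^{\tr}
\xrightarrow{\ \Theta^{\tr}\ }\cC^{\tr}
\]
the first functor is an equivalence by \ref{verdier}, and the composition is
an equivalence by (i). So $\Theta^{\tr}$ is an equivalence. Thus $\Theta$ is
invertible by the standard criterion recalled in \ref{invert}. \qed

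\section{Appendix I: Resolutions}

The following constructions are classical; see, e.g., \cite{H} for DG
algebras and \cite[Appendix II]{D}.

\subsection{Lemma}\label{resol}
{\it {\rm (a)} For each right $\cA$-module $M$ there is a quasi-isomorphism
$P\to M$ with $P$ semi-free.

{\rm (b)} Each DG category $\cA$ has a flat resolution which is the identity
on objects.}

\begin{proof}
(a) Start with $P_0=0$ and suppose that $p:P_i\to M$ has been constructed. A
homogeneous cocycle of $\Cone(p)(X)$ amounts to a pair $z\in P_i(X)$,
$m\in M(X)$ with $dz=0$ and $dm=p(z)$. For each $X$ and each such pair adjoin
a free generator $e$ with $de=z$ and $p(e)=m$. This defines $P_{i+1}\to M$.
The map $\Cone(P_i\to M)\to\Cone(P_{i+1}\to M)$ is zero on cohomology, so
$P:=\bigcup P_i$ is as required.

(b) Start with the free $k$-linear category on the set of objects of $\cA$,
and apply the same procedure to Hom complexes, freely adjoining morphisms
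$e$. The union $\tilde\cA$ maps to $\cA$ by a quasi-equivalence. The
composable words in the generators form $k$-bases of its Hom complexes.
Inductively give each generator $e$ a positive integer weight exceeding the
total weight of every word in $de$. Then $d$ lowers weight. So each Hom
complex is semi-free over $k$, and hence flat.
\end{proof}

\section{Appendix II: Invertible quasi-functors}

The material of this appendix goes back to Keller \cite[\S\S4, 7]{K1}.

\subsection{}\label{devissage}
Let $G:D(\cR)\to D(\cR')$ be a triangulated functor preserving direct sums.
Suppose that, up to isomorphism, $G$ maps the representable modules onto the
representable modules, and that it is bijective on $\Ext^*$ between them.
Then $G$ is an equivalence.

Indeed, a semi-free module $P$ is quasi-isomorphic to the cone of a map
$\bigoplus P_i\to\bigoplus P_i$. So by \ref{resol}(a), a strictly full
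triangulated subcategory of a derived category is everything once it contains
the representables and is closed under direct sums. Apply this first to the
objects $N$ such that $G$ is bijective on $\Ext^*(h_X,N)$ for all $X$. Next
apply it to the objects $M$ such that $G$ is bijective on $\Ext^*(M,N)$ for
all $N$. Finally apply it to the essential image of $G$.

\subsection{Lemma}\label{invert}
{\it Let $\cC$ and $\cE$ be flat and let $\Theta\in T(\cC,\cE)$. If
$\Theta^{\tr}$ is fully faithful and $\Ho(\Theta)$ is essentially surjective,
then $\Theta$ is invertible in $\DGcat$.}

\begin{proof}
For each $X\in\cC$ choose $X^+\in\cE$ and a quasi-isomorphism
$u_X:h_{X^+}\to\Theta(X)$. By assumption every object of $\Ho(\cE)$ is
isomorphic to some $X^+$, and the maps
\begin{equation}\label{ff}
\cC(X,Y)\to\Hom_\cE(h_{X^+},\Theta(Y)),\qquad f\mapsto\Theta(f)u_X
\end{equation}
are quasi-isomorphisms. For a flat DG category $\cK$ consider
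\[
G=-\Ltensor_\cC\Theta:D(\cK^\circ\otimes\cC)\to D(\cK^\circ\otimes\cE).
\]
It takes the representable bimodule $\cK(Z,-)\otimes h_X$ to
$\cK(Z,-)\otimes\Theta(X)$. Since $\cK$ is flat, the latter is
quasi-isomorphic to $\cK(Z,-)\otimes h_{X^+}$. On $\Ext^*$ between
representables, $G$ is induced by the tensor product of \eqref{ff} with a Hom
complex of $\cK$, so it is bijective. By \ref{devissage}, $G$ is an
equivalence.

The functor $G$ commutes with evaluation at objects of $\cK$, and for $\cK=k$
it is an equivalence matching the representable modules. So $G(\Phi)$ is a
quasi-functor if and only if $\Phi$ is. Thus $\Phi\mapsto\Theta\Phi$ is an
equivalence $T(\cK,\cC)\to T(\cK,\cE)$. Taking $\cK=\cE$ we get $\Theta'$
with $\Theta\Theta'\simeq\id$. Then $\Theta\Theta'\Theta\simeq\Theta$, and
taking $\cK=\cC$ we get $\Theta'\Theta\simeq\id$.
\end{proof}

\end{document}
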